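\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\providecommand{\acf}{\Bbbk}
\providecommand{\HH}{\mathbb{H}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\NN}{\mathbb{N}}
\providecommand{\ii}{\mathbf{i}}
\providecommand{\jj}{\mathbf{j}}
\providecommand{\kk}{\mathbf{k}}
\providecommand{\fa}{\mathfrak{a}}
\providecommand{\fb}{\mathfrak{b}}
\providecommand{\fc}{\mathfrak{c}}
\providecommand{\fm}{\mathfrak{m}}

\begin{document}

\title{The quaternionic and matrix nullstellens\"atze from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a left ideal of $\HH[x_1,\ldots,x_d]$ or of $M_n(\acf[x_1,\ldots,x_d])$, where $\acf$ is algebraically closed. By theorems of Alon and Paran, Aryapoor and Cimpri\v{c}, the polynomials that vanish on the zeros of $I$ have four algebraic descriptions: by semiprime, by prime and by completely prime left ideals, and by an explicit condition on powers. We give one short proof of all four descriptions for both rings. Its main step is the expansion of a bordered determinant. The only theorems that we quote are the commutative Nullstellensatz and Wedderburn's theorem on simple algebras. The weak nullstellens\"atze for the two rings come out as a corollary.
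\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two parallel nullstellens\"atze of J.~Cimpri\v{c} \cite[Theorems 1.2 and 1.4]{par}, one for quaternionic and one for matrix polynomials. We will treat both rings at once, and we will obtain the semiprime form and the explicit form of each theorem from the same fact of linear algebra.

Let us fix the terminology. Throughout, $S$ is one of the rings
\[
\HH[x_1,\ldots,x_d] \qquad\text{and}\qquad M_n(\acf[x_1,\ldots,x_d]),
\]
where the variables are central and $\acf$ is an algebraically closed field. We write $A$ for the ring of constants, i.e. for $\HH$ or $M_n(\acf)$.

A \textit{zero} of a quaternionic polynomial $f=\sum_\alpha f_\alpha x^\alpha$ is a point $a\in\HH^d$ with pairwise commuting components such that $f(a):=\sum_\alpha f_\alpha a^\alpha=0$. A \textit{zero} of a matrix polynomial $f$ is a pair $(a,v)$ with $a\in\acf^d$ and $0\ne v\in\acf^n$ such that $f(a)v=0$. In both cases the \textit{radical} $\sqrt I$ of a left ideal $I$ consists of those $f\in S$ that vanish at every common zero of the elements of $I$.

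Following F.~Hansen \cite{hansen} and M.~L.~Reyes \cite{reyes}, we call a left ideal $J$ of $S$
\begin{itemize}
\item \textit{semiprime} if $fSf\subseteq J$ implies $f\in J$,
\item \textit{prime} if $fSg\subseteq J$ implies $f\in J$ or $g\in J$,
\item \textit{completely prime} if $fg\in J$ and $Jg\subseteq J$ imply $f\in J$ or $g\in J$.
\end{itemize}
An empty intersection of left ideals means $S$, so it does not matter below whether prime and completely prime left ideals are required to be proper.

Theorem \ref{main} combines \cite[Theorems 1.2 and 1.4]{par}.

\begin{thm}
\label{main}
Let $I$ be a left ideal of $S$. Each of the following sets equals $\sqrt I$:
\begin{enumerate}
\item the set of $f\in S$ such that for each $b\in A$ some $N\in\NN_0$ satisfies
\[
(bf)^N\in I+I(bf)+\ldots+I(bf)^N;
\]
\item the intersection of the completely prime left ideals containing $I$;
\item the intersection of the prime left ideals containing $I$;
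\item the smallest semiprime left ideal containing $I$.
\end{enumerate}
\end{thm}

For quaternionic polynomials, claim (2) is due to G.~Alon and E.~Paran \cite{ap} and claim (1) to M.~Aryapoor \cite{aya}. For matrix polynomials, claims (3) and (4) were proved by Cimpri\v{c} in \cite{c22}. The four remaining claims are from \cite{par}. Their proofs there depend on the results of \cite{c22} and on the weak nullstellens\"atze of \cite{ap} and D.~R.~Stone \cite{stone}.

Claims (3) and (4) have since been generalized considerably. In 2025, Cimpri\v{c} and M.~Sch\"otz \cite{cs} allowed coefficients in any finite-dimensional algebra. In 2026, Cimpri\v{c} found a short proof, by localization at a minimal prime, that semiprime submodules are intersections of prime submodules \cite{cdec}. He deduced a Nullstellensatz for modules in \cite{cnull} and treated affine PI algebras in \cite{cnc}. To reach Theorem \ref{main} along these lines one takes four steps. One passes from semiprime to prime left ideals or submodules, then from prime to maximal ones, then one identifies the maximal left ideals, and finally one adjoins a variable and uses the Rabinowitsch trick to get claim (1).

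Our proof does not go through these steps. Let $R$ be the center of $S$. Wedderburn's theorem shows that $\sqrt I\subseteq I+\fm S$ for every maximal ideal $\fm$ of $R$ (Section \ref{sec2}). A determinant turns this into the following statement (Section \ref{sec3}):
\begin{quote}
If $f\in\sqrt I$ and $\fa$ is a proper radical ideal of $R$, then $\Delta f\in I+\fa S$ for some $\Delta\in R\setminus\fa$.
\end{quote}
One choice of $\fa$ gives claim (4), and with it claims (2) and (3) (Section \ref{sec4}). Another choice gives claim (1) (Section \ref{sec5}). Since $\fa$ need not be prime, there is no need for prime submodules, minimal primes, localization or chain conditions. Nor do we need an extra variable or a noncommutative weak nullstellensatz.

The tools are not new. Bordering a nonvanishing minor of the largest order is the classical device behind McCoy's theorem on linear equations \cite{mccoy}, and the displayed statement can be regarded as an elementary form of generic freeness. Minors were used to describe radicals of submodules of free modules by D.~Pusat-Y{\i}lmaz and P.~F.~Smith \cite{ps}. The closest earlier argument is \cite[Lemma 3.1]{cdec}, which applies semiprimeness in the same way as the last lines of our proof of Theorem \ref{semi}. Other borrowed steps are credited where they occur.

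\section{Zeros and maximal ideals of the center}
\label{sec2}

The following notation lets us handle the two rings together.
\[
\begin{array}{c|c|c|c|c}
S & A & K_0 & K & V\\ \hline
\HH[x_1,\ldots,x_d] & \HH & \RR & \CC=\RR+\RR\ii & \HH\\
M_n(\acf[x_1,\ldots,x_d]) & M_n(\acf) & \acf & \acf & \acf^n
\end{array}
\]
The center of $S$ is $R=K_0[x_1,\ldots,x_d]$. Our goal in this section is Proposition~\ref{fibre}.

\begin{prop}
\label{fibre}
If $I$ is a left ideal of $S$ and $\fm$ is a maximal ideal of $R$, then $\sqrt I\subseteq I+\fm S$.
\end{prop}

Here are the two classical theorems on which the paper relies.
\begin{itemize}
\item[(H)] Every maximal ideal of $R$ has the form $\{r\in R\mid r(c)=0\}$ with $c\in K^d$, and every radical ideal of $R$ is the intersection of the maximal ideals containing it; see \cite[Section 4.5]{eis}.
\item[(W)] If $B$ is a finite-dimensional simple algebra over a field and $U$ is a simple $B$-module, then every finitely generated $B$-module is isomorphic to $U^t$ for some $t\in\NN_0$; see \cite[\S 3]{lam}.
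\end{itemize}

We first express zeros in terms of modules. The set $V$ is a left $A$-module and a right $K$-vector space, and the two actions commute. So for every $c\in K^d$ the formula
\[
\Big(\sum_\alpha f_\alpha x^\alpha\Big)\cdot v:=\sum_\alpha f_\alpha\, v\, c^\alpha
\]
makes $V$ into a left $S$-module, which we denote by $V_c$. An element $r\in R$ acts by $r\cdot v=v\,r(c)$. The module $V_c$ is simple, because
\begin{equation}
\label{trans}
Av=V \quad\text{for every nonzero } v\in V.
\end{equation}

\begin{lem}
\label{zeros}
An element $f\in S$ lies in $\sqrt I$ iff $f\cdot v=0$ for all $c\in K^d$ and $v\in V_c$ such that $I\cdot v=0$. In particular, $\sqrt I$ is a left ideal.
\end{lem}

\begin{proof}
For matrix polynomials this is the definition, since $f\cdot v=f(c)v$.

For quaternionic polynomials and $v\ne0$ we have $f\cdot v=f(a)v$, where the point $a=(vc_1v^{-1},\ldots,vc_dv^{-1})$ has commuting components. Every point with commuting components arises in this way. Indeed, its components lie in $\RR+\RR q$ for some $q\in\HH$ with $q^2=-1$, and $q=v\ii v^{-1}$ for $v=q+\ii$ (or for $v=\jj$ if $q=-\ii$).
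\end{proof}

The $R$-module $S$ is free. As its basis we take $1,\ii,\jj,\kk$ or the matrix units $E_{ij}$, and \textit{coordinates} will always refer to this basis. If $\fa$ is an ideal of $R$, then $\fa S$ is the set of elements with all coordinates in $\fa$. The next lemma is standard; compare \cite[Remark 2.2 and Lemma 4.2]{par}.

\begin{lem}
\label{coord}
The coordinates of $u\in S$ belong to the two-sided ideal generated by~$u$.
\end{lem}

\begin{proof}
If $u=[u_{ij}]$ is a matrix, then $u_{ij}1=\sum_l E_{li}uE_{jl}$. If $u$ is quaternionic, then its coordinates are the scalar parts of $u,-\ii u,-\jj u,-\kk u$, and the scalar part of any $w\in S$ is $\frac14(w-\ii w\ii-\jj w\jj-\kk w\kk)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
The algebra $B=S/\fm S$ is finite-dimensional over the field $R/\fm$. It is simple by Lemma \ref{coord}, since an element outside $\fm S$ has a coordinate that is invertible modulo $\fm$. By (H), $\fm$ annihilates some $V_c$, which is then a simple $B$-module. By (W), there is an isomorphism of $S$-modules
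\[
S/(I+\fm S)\cong V_c^{\,t}.
\]
Let $(v_1,\ldots,v_t)$ be the image of the class of $1$. Its annihilator is $I+\fm S$. Since $I$ annihilates every $v_j$, so does $\sqrt I$ by Lemma \ref{zeros}. Hence $\sqrt I\subseteq I+\fm S$.
\end{proof}

\section{Minors of a left ideal}
\label{sec3}

We now pass from maximal ideals of $R$ to arbitrary radical ideals, at the cost of a scalar factor. This is the main step.

\begin{prop}
\label{key}
Let $I$ be a left ideal of $S$, let $f\in\sqrt I$ and let $\fa$ be a proper radical ideal of $R$. Then there exist $\Delta\in R\setminus\fa$ and $h\in\fa S$ such that $\Delta f-h\in I$.
\end{prop}

\begin{proof}
By a \textit{minor of order} $s$ we mean a determinant $\det[\lambda_j(g_i)]_{i,j=1}^s$, where $g_1,\ldots,g_s\in I$ and $\lambda_1,\ldots,\lambda_s\colon S\to R$ are coordinate functions, not necessarily distinct. The minor of order $0$ is $1\notin\fa$. If $s$ exceeds the rank of $S$ over $R$, then two columns coincide and the minor is zero. So we can choose a minor
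\[
\Delta=\det[\lambda_j(g_i)]_{i,j=1}^s\notin\fa
\]
with $s$ as large as possible. Define an $R$-linear map $T\colon S\to S$ by
\[
T(u)=\det\begin{bmatrix}
\lambda_1(g_1)&\cdots&\lambda_s(g_1)&g_1\\
\vdots&&\vdots&\vdots\\
\lambda_1(g_s)&\cdots&\lambda_s(g_s)&g_s\\
\lambda_1(u)&\cdots&\lambda_s(u)&u
\end{bmatrix},
\]
where the determinant is expanded along the last column, and put $h=T(f)$. The expansion shows that $\Delta f-h\in Rg_1+\ldots+Rg_s\subseteq I$.

A coordinate of $T(u)$ is obtained by applying the corresponding coordinate function to the last column. For $u\in I$ the result is a minor of order $s+1$, so $T(I)\subseteq\fa S$ by the choice of $s$. For every maximal ideal $\fm\supseteq\fa$, Proposition \ref{fibre} now gives
\[
h\in T(I+\fm S)\subseteq \fa S+\fm S=\fm S.
\]
Thus the coordinates of $h$ lie in every such $\fm$, and by (H) they lie in $\fa$.
\end{proof}

\section{Semiprime, prime and completely prime left ideals}
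\label{sec4}

In this section we prove claims (2), (3) and (4) of Theorem \ref{main}. All three rest on the following result.

\begin{thm}
\label{semi}
If $J$ is a semiprime left ideal of $S$, then $\sqrt J=J$.
\end{thm}

\begin{proof}
Clearly $J\subseteq\sqrt J$. Take $f\in\sqrt J$ and consider the ideal
\[
\fa=\{r\in R\mid rf\in J\}.
\]
It is radical (as in \cite[Proposition 2.4]{aya2}): if $r^2\in\fa$, then $(rf)S(rf)=fS(r^2f)\subseteq J$, so $r\in\fa$.

Suppose that $f\notin J$. Then $\fa$ is proper, and Proposition \ref{key} provides $\Delta\notin\fa$ and $h\in\fa S$ with $\Delta f-h\in J$. From $\fa f\subseteq J$ we get $\fa h\subseteq J$, and therefore
\[
hSh\subseteq S\fa h\subseteq J.
\]
Since $J$ is semiprime, $h\in J$. But then $\Delta f\in J$, contrary to $\Delta\notin\fa$.
\end{proof}

It remains to compare the three kinds of left ideals. Part (a) of Lemma \ref{chain} is a case of \cite[Corollary 2.10]{reyes} and part (b) is from \cite[Section 4]{par}. We include the proofs.

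\begin{lem}
\label{chain}
\leavevmode
\begin{enumerate}
\item[(a)] The annihilator $P$ of a nonzero $v\in V_c$ is completely prime.
\item[(b)] A completely prime left ideal $J$ of $S$ is prime.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $fg\in P$, $Pg\subseteq P$ and $f\notin P$. By \eqref{trans} there is $b\in A$ with $bf\cdot v=v$, i.e. $1-bf\in P$. Then $g=(1-bf)g+bfg\in P$.

(b) Let $fSg\subseteq J$ and $g\notin J$. Every coordinate $r$ of $f$ satisfies $gr=rg\in J$ by Lemma \ref{coord}, and $Jr\subseteq J$ because $r$ is central. Hence all coordinates of $f$ lie in $J$, and so does $f$.
\end{proof}

\begin{proof}[Proof of claims (2), (3) and (4) of Theorem \ref{main}]
Let $I_{\rm cp}$, $I_{\rm p}$ and $I_{\rm sp}$ be the intersections of the completely prime, the prime and the semiprime left ideals containing $I$. Intersections preserve semiprimeness, so $I_{\rm sp}$ is the smallest semiprime left ideal containing $I$. We have
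\[
\sqrt I\subseteq\sqrt{I_{\rm sp}}=I_{\rm sp}\subseteq I_{\rm p}\subseteq I_{\rm cp}\subseteq\sqrt I.
\]
The equality is Theorem \ref{semi}. The three inclusions after it hold, in this order, because prime left ideals are semiprime, by Lemma \ref{chain}(b), and by Lemmas \ref{chain}(a) and \ref{zeros}.
\end{proof}

\begin{rem}
The same argument proves the versions over Jacobson rings in \cite[Corollaries 4.4 and 4.6]{par}. Let $R$ be a commutative Jacobson ring and let $S$ be $M_n(R)$ or, if $\frac12\in R$, the ring of quaternions over $R$. Read $\sqrt I$ as the intersection of the maximal left ideals containing $I$. Proposition \ref{fibre} holds because $S/(I+\fm S)$ is still a direct sum of simple modules. The only part of (H) used in Proposition \ref{key} is the Jacobson property. The proof of Lemma \ref{chain}(a) applies to any maximal left ideal if we allow $b\in S$. Nothing else changes.
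\end{rem}

\section{The explicit Nullstellensatz}
\label{sec5}

Claim (1) of Theorem \ref{main} comes from a second application of Proposition \ref{key}. This section does not depend on Section \ref{sec4}.

\begin{thm}
\label{expl}
If $I$ is a left ideal of $S$ and $f\in\sqrt I$, then $f^N\in I+If+\ldots+If^N$ for some $N\in\NN_0$.
\end{thm}

\begin{proof}
The left ideals $L_N=I+If+\ldots+If^N$ increase with $N$ and satisfy $L_Nf\subseteq L_{N+1}$. So a relation $rf^N\in L_N$ remains true when $N$ is increased, and
\[
\fb=\{r\in R\mid rf^N\in L_N\text{ for some }N\in\NN_0\}
\]
is an ideal of $R$. We have to show that $1\in\fb$.

If not, then the radical $\fa$ of $\fb$ is proper, and Proposition \ref{key} provides $\Delta\notin\fa$ and $h\in\fa S$ with $\Delta f-h\in I$. The finitely many coordinates of $h$ generate an ideal $\fc\subseteq\fa$, so $\fc^m\subseteq\fb$ for some $m\ge1$. Then $h^m\in\fb S$, whence $h^mf^N\in L_N$ for some $N$. Moreover,
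\[
(\Delta f)^m-h^m=\sum_{j=0}^{m-1}h^{m-1-j}(\Delta f-h)(\Delta f)^j\in L_m.
\]
Multiplying on the right by $f^N$ we obtain $\Delta^mf^{m+N}\in L_{m+N}$. Thus $\Delta^m\in\fb$, contrary to $\Delta\notin\fa$.
\end{proof}

For the converse direction of claim (1) we use the evaluation argument of \cite{aya} and \cite[Theorem 5.1]{par}.

\begin{proof}[Proof of claim (1) of Theorem \ref{main}]
If $f\in\sqrt I$ and $b\in A$, then $bf\in\sqrt I$ and Theorem \ref{expl} applies to $bf$.

If $f\notin\sqrt I$, then by Lemma \ref{zeros} there are $c\in K^d$ and $v\in V_c$ with $I\cdot v=0$ and $f\cdot v\ne0$. By \eqref{trans} there is $b\in A$ with $bf\cdot v=v$. For every $N$, the element $(bf)^N$ fixes $v\ne0$, while all elements of $I+I(bf)+\ldots+I(bf)^N$ annihilate $v$. So the condition in claim (1) fails for this $b$.
\end{proof}

Theorem \ref{main} is now proved. We finish by recovering the weak nullstellens\"atze of \cite{ap} and \cite{stone}, in the form stated in \cite[Theorems 1.1 and 1.3]{par}.

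\begin{cor}
The elements of a proper left ideal of $S$ have a common zero. The maximal left ideals of $S$ are exactly the annihilators of the nonzero vectors $v\in V_c$, $c\in K^d$.
\end{cor}

\begin{proof}
If the elements of $I$ have no common zero, then $1\in\sqrt I$, and Theorem \ref{expl} with $f=1$ gives $1\in I$. So every proper left ideal is contained in one of the stated annihilators. These are maximal because the modules $V_c$ are simple.
\end{proof}

\end{document}
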